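\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\vol{\operatorname{vol}}
\def\ov{\overline}
\def\edge{\text{---}}
\def\four{\overset{4}{\text{---}}}

\title{Small Hyperbolic Manifolds from Unit Vectors Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everitt found torsion free subgroups of three simplex reflection groups whose quotients are a hyperbolic $4$-manifold with $\chi=1$, a $5$-manifold of volume $14\zeta(3)$ and an orientable $6$-manifold with $\chi=-16$. We give a short proof of his result. It rests on the fact that orthonormal vectors in an integral lattice stay linearly independent modulo two.
\end{abstract}

\section{Introduction}

By Selberg's lemma, a reflection group of finite covolume in $\H^n$ has a torsion free subgroup of finite index, and so gives rise to a hyperbolic manifold. Keeping the index small is much harder, and many of the smallest manifolds in dimensions $n>3$ were found by machine. Ratcliffe and Tschantz obtained $4$-manifolds of least volume by searching through side pairings of the ideal $24$-cell \cite{RT00}. Everitt \cite{Everitt} then gave examples in dimensions $4$, $5$ and $6$, starting from the Coxeter groups $\Gamma_4,\Gamma_5,\Gamma_6$ of \S2. His results can be collected as follows.

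\begin{theorem}\label{main}
The groups $\Gamma_4$, $\Gamma_5$ and $\Gamma_6$ have torsion free subgroups $\Pi_4$, $\Pi_5$ and $\Pi_6$ of indices $192$, $3072$ and $6635520$. The quotients $M^n=\H^n/\Pi_n$ are non-compact hyperbolic manifolds of finite volume, and
\begin{enumerate}
\item $\chi(M^4)=1$, so that $M^4$ has the least volume of any hyperbolic $4$-manifold;
\item $\vol(M^5)=14\zeta(3)$;
\item $M^6$ is orientable and $\chi(M^6)=-16$.
\end{enumerate}
\end{theorem}

The proof in \cite{Everitt} exhibits eleven permutation actions, on up to $320$ points. It tests them against a list of torsion elements drawn from Carter's classification of conjugacy classes in Weyl groups, and then shows that their products are transitive. Smaller manifolds have since been found: one of volume $7\zeta(3)/4$ in dimension $5$, again after a computer search \cite{RT04}, and orientable ones with $\chi=-1$ in dimension $6$, for which \cite{ERT} also gives an algebraic verification by hand. Our aim is not to lower these volumes, but to give a simple proof of Theorem \ref{main}.

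The closest earlier work is that of Everitt and Howlett \cite{EH}. They map a Coxeter group to a finite semidirect product, built from a Weyl group and its root lattice modulo two, and afterwards enlarge the kernel. We borrow both ideas. Their lattice is the Euclidean root lattice of the Weyl group, and to exclude torsion they study it type by type and use Richardson's classification of involutions. We use the Lorentzian root lattice of the \emph{whole} Coxeter group instead. The vectors whose independence has to be checked are then orthonormal, so the case analysis disappears. The kernel of our homomorphism is already $\Pi_6$, and $\Pi_4$ and $\Pi_5$ are the preimages of subgroups of orders $8$ and $4$. No list of conjugacy classes is needed, and the indices are read off from the orders of the groups. We do not claim that the manifolds are isometric to those of \cite{Everitt}.

In geometric terms, the simplices around a vertex fit together into a right-angled polytope, as in \cite{RT00,RT04,ERT}. We colour this polytope in the sense of Vesnin \cite{Vesnin} and Davis and Januszkiewicz \cite{DJ}, the colour of a facet being its own normal vector modulo two. For $n=4$ this recovers the familiar $3$-colouring of the $24$-cell (see \cite{KM}), and our side pairing, by reflections composed with sign changes, is of the kind used in \cite{RT00}. The proof does not depend on any of this.

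We set up the three groups in \S2 and construct the homomorphism in \S3. The volumes of the simplices are recalled in \S4, and \S5 proves the three parts of Theorem \ref{main}.

\section{Coxeter groups}

The groups $\Gamma_4$, $\Gamma_5$ and $\Gamma_6$ have the following symbols, from left to right.
$$
\setlength{\arraycolsep}{0pt}
\begin{array}{ccccc}
&&\circ&&\\
&&|&&\\
\bullet&\four&\circ&\edge&\circ\\
&&|&&\\
&&\circ&&
\end{array}
\qquad\quad
\begin{array}{ccccccccc}
&&&&\circ&&&&\\
&&&&|&&&&\\
\bullet&\four&\circ&\edge&\circ&\edge&\circ&\four&\bullet
\end{array}
\qquad\quad
\begin{array}{ccccccccccc}
&&&&\circ&&&&&&\\
&&&&|&&&&&&\\
\circ&\edge&\circ&\edge&\circ&\edge&\circ&\edge&\circ&\four&\bullet
\end{array}
$$
Write $\Gamma$ for any one of them, and $W$ for the subgroup generated by the white nodes. It is the Weyl group of type $D_4$, of order $192$, when $n=4,5$, and of type $E_6$, of order $51840$, when $n=6$.

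Give $\R^{n+1}$ an orthogonal basis $e_0,\ldots,e_n$ with $(e_0,e_0)=-1$ and $(e_i,e_i)=1$ for $i>0$. Let $\H^n$ consist of the $p=\sum p_ie_i$ with $(p,p)=-1$ and $p_0>0$. For such $p$ the space $p^\perp$ is positive definite. The nodes correspond to the following \emph{simple roots}.
$$
\begin{array}{c|l|l}
n&\text{white}&\text{black}\\\hline
4&e_1-e_2,\ \ e_2-e_3,\ \ e_3-e_4,\ \ e_3+e_4&e_0-e_1-e_2\\
5&e_2-e_3,\ \ e_3-e_4,\ \ e_4-e_5,\ \ e_0-e_1-e_2-e_3&e_1,\ \ e_5\\
6&e_1-e_2,\ \ldots,\ e_5-e_6,\ \ e_0-e_1-e_2-e_3&e_6
\end{array}
$$
White roots have $(\alpha,\alpha)=2$ and black roots have $(\alpha,\alpha)=1$. Two distinct simple roots have inner product $-1$ if their nodes are joined, and $0$ otherwise. The generator of $\Gamma$ at the node $\alpha$ acts as the reflection
$$
r_\alpha(x)=x-\frac{2(x,\alpha)}{(\alpha,\alpha)}\,\alpha,
$$
and so preserves the lattice $L$ spanned by the simple roots. For $n=5,6$ we have $L=\Z e_0+\cdots+\Z e_n$.

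We use the basic theorem on reflection groups (\cite{Vinberg}, or \cite[\S\S5.13, 6.8, 6.9]{Humphreys}). The action of $\Gamma$ on $\H^n$ is faithful and discrete, with fundamental domain the non-compact simplex of finite volume
$$
\Delta_n=\{p\in\H^n: (p,\alpha)\le 0\text{ for every simple root }\alpha\}.
$$
The stabiliser of a point $p\in\Delta_n$ is generated by the $r_\alpha$ with $\alpha$ simple and $(p,\alpha)=0$.

\section{Torsion free subgroups}

Let $V$ be the quotient of $L$ by the sublattice $\{x\in L:(x,L)\subseteq2\Z\}$, and write $\ov x$ for the class of $x$. This is a vector space over $\F_2$, and it inherits a $W$-invariant bilinear form. For $n=5,6$ the lattice $L$ is unimodular, so $V=L/2L$ has order $2^{n+1}$. Let
$$
G=V\rtimes W,\qquad (v,w)(v',w')=(v+wv',ww'),
$$
acting on $V$ by the affine maps $x\mapsto v+wx$. Finally, let $U$ be the union of the $W$-orbits of the black roots. It consists of unit vectors of $L$.

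\begin{lemma}\label{hom}
The set $U$ spans $L$, and there is a surjective homomorphism $\varphi:\Gamma\to G$ with $\varphi(w)=(0,w)$ for $w\in W$ and $\varphi(r_u)=(\ov u,1)$ for $u\in U$.
\end{lemma}

\begin{proof}
If a white root $\alpha$ is joined to a simple root $\beta$, then $\alpha=r_\alpha\beta-\beta$. The span of $U$ is $W$-invariant and contains the black roots, and the symbol is connected, so the span contains every simple root.

Send $r_\alpha$ to $(0,r_\alpha)$ for white $\alpha$, and $r_\beta$ to the translation $(\ov\beta,1)$ for black $\beta$. The relations among white generators hold in $W$. Those among black generators hold because $V$ is an elementary abelian $2$-group. For $\beta$ black and $\alpha$ white,
$$
(\ov\beta,r_\alpha)^2=(\ov\beta+r_\alpha\ov\beta,1).
$$
This is trivial if the two nodes are not joined, and its square is trivial in any case. So we have a homomorphism $\varphi$. Conjugating by $W$ gives the formula for $\varphi(r_u)$, and $\varphi$ is onto because $U$ spans $L$.
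\end{proof}

\begin{lemma}\label{torsion}
Every element of finite order in $\Gamma$ is conjugate to a product $r_{u_1}\cdots r_{u_m}w$ with $m\ge0$, where, for some $p\in\H^n$,
\begin{equation}\label{star}
w\in W\text{ fixes }p,\quad\text{and}\quad u_1,\ldots,u_m\in U\cap p^\perp\text{ are orthonormal.}
\end{equation}
The image of this product under $\varphi$ is $(\ov u_1+\cdots+\ov u_m,w)$.
\end{lemma}

\begin{proof}
An element of finite order fixes a point $p$ of $\H^n$, namely the normalised sum of any orbit. After conjugating we may assume $p\in\Delta_n$, and then the element is a word in the generators that fix $p$. Move the white letters to the right, using $xr_u=r_{xu}x$. The result is $r_{u_1}\cdots r_{u_m}w$, with $w\in W$ fixing $p$ and each $u_i\in U\cap p^\perp$.

The $u_i$ are unit vectors in a positive definite space, and their inner products are integers. By the Cauchy--Schwarz inequality, any two of them are either orthogonal or equal up to sign. So the $r_{u_i}$ commute, and after cancelling repeated factors the $u_i$ are orthonormal. The last statement follows from Lemma \ref{hom}.
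\end{proof}

\begin{theorem}\label{kernel}
The kernel of $\varphi$ is torsion free and preserves orientation. For a subgroup $H\le G$, the preimage $\varphi^{-1}(H)$ has index $|V||W|/|H|$ in $\Gamma$. It is torsion free provided that no non-identity element of $H$ is the image of an element of finite order.
\end{theorem}

\begin{proof}
Suppose that a product as in Lemma \ref{torsion} lies in the kernel. Then $w=1$ and $\ov u_1+\cdots+\ov u_m=0$. If $m>0$ this contradicts $(u_1+\cdots+u_m,u_1)=1$. So $m=0$ and the product is trivial.

The map $v\mapsto(v,v)\in\F_2$ is linear and $W$-invariant, so $(v,w)\mapsto(-1)^{(v,v)}\det w$ is a character of $G$. Its composite with $\varphi$ takes the value $-1$ on every generator of $\Gamma$, and is therefore the determinant. Hence the kernel preserves orientation. The statements about $H$ follow because $\varphi$ is onto and its kernel is torsion free.
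\end{proof}

\section{Volume}

If $\Pi$ is a torsion free subgroup of index $k$ in $\Gamma_n$, then $\H^n/\Pi$ is a complete non-compact hyperbolic manifold of volume $k\vol(\Delta_n)$. The volumes of the hyperbolic Coxeter simplices are tabulated in \cite{JKRT}:
$$
\vol(\Delta_4)=\frac{\pi^2}{144},\qquad
\vol(\Delta_5)=\frac{7\zeta(3)}{1536},\qquad
\vol(\Delta_6)=\frac{\pi^3}{777600}.
$$
For a complete hyperbolic manifold $M$ of finite volume, the Gauss--Bonnet formula \cite{KZ} reads
$$
\vol(M)=\frac{4\pi^2}{3}\,\chi(M)\quad(n=4),\qquad
\vol(M)=-\frac{8\pi^3}{15}\,\chi(M)\quad(n=6).
$$
In particular no hyperbolic $4$-manifold has volume less than $4\pi^2/3$.

\section{Examples}

\subsection{A $4$-manifold with $\chi=1$}

Here $W$ permutes $e_1,\ldots,e_4$ and changes an even number of their signs, and $U$ consists of the $24$ vectors $e_0\pm e_i\pm e_j$ with $1\le i<j\le4$. Two of these have odd inner product exactly when their index pairs are equal or complementary. As $U$ spans $L$, the class $v_{ij}\in V$ of $e_0\pm e_i\pm e_j$ does not depend on the signs, and
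$$
v_{12}=v_{34},\qquad v_{13}=v_{24},\qquad v_{14}=v_{23}
$$
form an orthonormal basis of $V$. Thus $|V|=8$.

Let $E\le W$ be the normal subgroup of sign changes, and let $d_{ij}\in E$ negate $e_i$ and $e_j$. The group $E\cong\F_2^3$ has basis $d_{12},d_{13},d_{14}$ and acts trivially on $V$. So $V\times E$ is an abelian normal subgroup of $G$, and
$$
H=\big\langle\,(v_{12},d_{13}),\ (v_{13},d_{14}),\ (v_{14},d_{12})\,\big\rangle
$$
is the graph of an isomorphism $V\to E$. In particular $|H|=8$, and $H$ contains none of the six elements $(v_{kl},d_{kl})$. These six are permuted by conjugation in $G$.

Suppose that a non-identity element of $H$ is the image of an element of finite order. It is then conjugate to some $(\ov u_1+\cdots+\ov u_m,w)$ satisfying (\ref{star}). It lies in neither of the normal subgroups $V$ and $E$, so $m\ge1$ and $1\ne w\in E$. Let $e_0\pm e_i\pm e_j$ be any one of $u_1,\ldots,u_m$. Orthogonality to $p$ gives $p_0=\pm p_i\pm p_j$, while $p_0>|p_i|,|p_j|$, so $p_i$ and $p_j$ are both non-zero. Since $w$ fixes $p$, it must be $d_{kl}$, where $\{k,l\}$ is the pair complementary to $\{i,j\}$. Hence $u_1,\ldots,u_m$ all have the same index pair. No two such vectors are orthogonal, so $m=1$. Our element is therefore conjugate to $(v_{ij},d_{kl})=(v_{kl},d_{kl})$, a contradiction.

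By Theorem \ref{kernel}, $\Pi_4=\varphi^{-1}(H)$ is torsion free of index $8\cdot192/8=192$. Thus $\vol(M^4)=4\pi^2/3$ and $\chi(M^4)=1$.

\subsection{A $5$-manifold with volume $14\zeta(3)$}

Put $z=\frac12(e_0-e_1)$ and $f_i=z-e_i$ for $2\le i\le5$. The $f_i$ are orthonormal and orthogonal to $z$, and the white roots are
$$
f_3-f_2,\qquad f_4-f_3,\qquad f_5-f_4,\qquad f_2+f_3.
$$
So $W$ fixes $z$ and acts on the $f_i$ by permutations with an even number of sign changes. Define $\tau\in W$ by
$$
f_5\mapsto f_4\mapsto-f_5,\qquad f_3\mapsto f_2\mapsto-f_3.
$$
Then $\tau e_5=e_4$, and $\sigma=\tau^2$ is a central involution of $W$ that negates every white root. Let $g=(\ov e_5,\tau)\in G$ and let $\alpha$ be the white root $e_4-e_5$. We have
$$
g^2=(\ov\alpha,\sigma),\qquad g^4=(\ov\alpha+\sigma\ov\alpha,1)=1,
$$
so $H=\langle g\rangle$ has order $4$. If a non-identity element of $H$ is the image of an element of finite order, then so is $g^2$.

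In that case $g^2$ is conjugate to some $(\ov u_1+\cdots+\ov u_m,w)$ satisfying (\ref{star}), and $w=\sigma$ because $\sigma$ is central. As $\sigma$ fixes $p$, the point $p$ is orthogonal to all the white roots. This means that $p_2=p_3=p_4=p_5$ and $p_0=-p_1-2p_5$, whence
$$
-1=(p,p)=-4p_1p_5.
$$
So $p$ is orthogonal to neither black root. Being fixed by $W$, it is orthogonal to no vector of $U$, and so $m=0$. Thus $g^2$ is conjugate to $(0,\sigma)$, and must fix some $v\in V$; that is, $v=\ov\alpha+\sigma v$. Pairing this with the white root $\beta=e_3-e_4$ gives
$$
(v,\ov\beta)=(\ov\alpha,\ov\beta)+(v,\sigma\ov\beta)=1+(v,\ov\beta)
$$
in $\F_2$, a contradiction.

By Theorem \ref{kernel}, $\Pi_5=\varphi^{-1}(H)$ is torsion free of index $2^6\cdot192/4=3072$. Thus $\vol(M^5)=3072\cdot7\zeta(3)/1536=14\zeta(3)$.

\subsection{A $6$-manifold with $\chi=-16$}

Take $\Pi_6=\ker\varphi$. By Theorem \ref{kernel} it is torsion free, preserves orientation and has index $2^7\cdot51840=6635520$. So $M^6$ is orientable, with
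$$
\vol(M^6)=\frac{6635520\,\pi^3}{777600}=16\cdot\frac{8\pi^3}{15},
$$
and $\chi(M^6)=-16$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\end{document}
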